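# A short proof of global well-posedness for the 2D stochastic primitive equations with physical boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glatt-Holtz and Temam proved that the two-dimensional primitive equations with multiplicative noise, a no-slip bottom and a Robin surface condition have a unique global pathwise strong solution. We give a short, self-contained proof under weaker assumptions on the noise. Local existence and uniqueness follow from one contraction estimate. Blow-up is excluded by one energy inequality, applied to four quadratic forms that are diagonal in a common basis.

## 1. The theorem

We use the setting of [11]. Let $\mathcal M=(0,L)\times(-h,0)$, with coordinates $(x,z)$. Fix $\nu,\mu,\alpha_T>0$, $\alpha\ge0$ and $f_0,\beta\in\mathbb R$. The unknown $U=(u,v,T)$ consists of the two horizontal velocities and the temperature. Put
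$$
P\phi=\frac1h\int_{-h}^0\phi\,dz,\qquad Q=I-P,\qquad \Pi(u,v,T)=(Qu,v,T).
$$
We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathcal M)$, and $|\cdot|_m$ for the norm of $H^m(\mathcal M)$. Let
$$
H=\Pi L^2(\mathcal M)^3,\qquad V=\{U\in H\cap H^1(\mathcal M)^3:\ u=v=0\text{ on the sides and the bottom}\}.
$$
The space $V$ has the inner product $((\cdot,\cdot))$ associated with the norm
$$
\|U\|^2=\nu|\nabla u|^2+\nu|\nabla v|^2+\mu|\nabla T|^2+\int_0^L\big(\nu\alpha(u^2+v^2)+\mu\alpha_TT^2\big)(x,0)\,dx,
$$
which is equivalent to $|U|_1$. Let $D(A)$ consist of those $U\in V\cap H^2(\mathcal M)^3$ for which

- $u_z+\alpha u=v_z+\alpha v=T_z+\alpha_TT=0$ on the top;
- $T_x=0$ on the sides and $T_z=0$ on the bottom.

For $U,U'\in D(A)$, set $w=\int_z^0u_x\,d\bar z$ and
$$
\begin{aligned}
AU&=-\Pi(\nu\Delta u,\nu\Delta v,\mu\Delta T),& B(U,U')&=\Pi(uU'_x+wU'_z),\\
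\Lambda U&=\Pi\Big(-f_0v-\beta\int_z^0T_x\,d\bar z,\ f_0u,\ 0\Big),\quad& N(U)&=B(U,U)+\Lambda U.
\end{aligned}
$$
Then $|\Lambda U|\le C\|U\|$, and $(AU,Y)=((U,Y))$ for $Y\in V$. The stochastic primitive equations are
$$
dU+\big(AU+N(U)\big)\,dt=F\,dt+\sigma(U)\,dW. \tag{1}
$$
Here $W$ is a cylindrical Wiener process on a Hilbert space $\mathfrak U$ with orthonormal basis $(e_j)$. The stochastic basis is fixed and satisfies the usual conditions. For Hilbert–Schmidt operators we write $|g|^2=\sum_j|ge_j|^2$ and $\|g\|^2=\sum_j\|ge_j\|^2$.

**Assumptions.** The datum $U_0\in L^2(\Omega;V)$ is $\mathcal F_0$-measurable. The force $F$ is predictable and $H$-valued, with $\mathbb E\int_0^t|F|^2ds<\infty$ for all $t$. The map $\sigma:\Omega\times[0,\infty)\times V\to L_2(\mathfrak U,V)$ takes predictable processes to predictable processes. With
$$K_R=\{U\in D(A):\|U\|\le R\},$$
it satisfies, uniformly in $(\omega,t)$ and for every $R>0$,
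$$
|\sigma(U)|\le C(1+|U|),\qquad \|\sigma(U)\|\le C(1+\|U\|)\qquad(U\in V), \tag{H1}
$$
$$
\|\sigma(U)-\sigma(U')\|^2\le C_R\,\|U-U'\|\,|A(U-U')|\qquad(U,U'\in K_R). \tag{H2}
$$

**Solutions.** Let $\tau\ge0$ be a stopping time. We call $U$ a *solution on $[0,\tau]$* if $U(\cdot\wedge\tau)$ is adapted and continuous in $V$,
$$
\mathbb E\Big[\sup_{s\le t\wedge\tau}\|U\|^2+\int_0^{t\wedge\tau}|AU|^2ds\Big]<\infty\qquad\text{for all }t,
$$
and the integrated form of (1) holds in $H$ up to $\tau$. A *global solution* is a process that is a solution on each $[0,\tau_n]$, for some stopping times $0<\tau_1<\tau_2<\cdots$ tending to infinity almost surely. These are the notions of [11, Definition 2.1], except that we let $\tau$ vanish in the first one.

**Theorem.** *Equation (1) has a global solution with $U(0)=U_0$. Any two solutions on $[0,\tau]$ agree on $[0,\tau]$, almost surely on the event where their initial values agree. In particular, the global solution is unique.*

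The main theorem of [11], Theorem 2.1, has the same conclusion under the following hypotheses on $\sigma$:

- it is Lipschitz with linear growth from $H$ to $L_2(\mathfrak U,H)$;
- it is Lipschitz with linear growth from $V$ to $L_2(\mathfrak U,V)$;
- it has linear growth from $V$ to $L_2(\mathfrak U,D(A))$.

The first two imply (H1) and (H2), because $\|U\|\le C|AU|$. Predictability in $L_2(\mathfrak U,H)$, as assumed there, gives predictability in $L_2(\mathfrak U,V)$ by taking coordinates in the basis of Lemma 1 below. So our theorem contains that of [11]. We do not need the third hypothesis, which excludes even the linear noise $U\,dW^1$.

## 2. Previous work and what is new

**The original proof.** In [11], local solutions are obtained by showing that Galerkin approximations are Cauchy up to stopping times. This uses an $H^1$ estimate for $B$ and an identification of fractional-order spaces from a companion paper [10]. It also uses a convergence lemma, a construction of maximal solutions and a stochastic Gronwall lemma from [13].

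For global existence, the deterministic theory [4, 16] tests the equation with $-Qu_{zz}$. The stochastic meaning of this operation is identified in [11, §1.2] as an obstacle. The authors therefore subtract the solution of a linear stochastic equation, estimate the resulting random PDE, and finish with a further stopping-time result. The subtraction is the reason for their third hypothesis.

**Later work.** Other local theories are now available. Debussche, Glatt-Holtz and Temam [6] and Brzeźniak and Slavík [5] pass through martingale solutions and a Yamada–Watanabe type argument. Agresti and Veraar [2, Theorem 3.3] obtain maximal solutions and a blow-up criterion from their theory of critical spaces. Their global theorem needs a coercivity condition that, as they note, fails for the primitive equations.

The two-dimensional result [12] uses simpler boundary conditions. The three-dimensional global results [1, 5, 7, 20] impose Neumann conditions on the velocity at the top and bottom, where the obstacle above does not arise.

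I know of no other complete proof for the present boundary conditions. The shortest route I can assemble from the literature is [2] for the local theory, followed by the global argument of [11, §§4–5].

**What is new.** The proof below uses neither part of that route. Besides weakening the hypotheses, it makes three simplifications.

1. The operator $-Q\partial_{zz}$ on the first component commutes with $A$, even under the physical boundary conditions. Testing with it just means summing scalar Itô formulas. No auxiliary equation is needed.
2. All a priori estimates take one triangular form, (9) below. A single application of Fatou's lemma and an induction exclude blow-up.
3. We truncate by the nearest-point projection onto $K_R$ for a suitable Hilbert norm on $D(A)$. The truncated equation is solved by contraction on an arbitrarily long time interval. This gives existence, uniqueness and the blow-up criterion together.

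**Borrowed ideas.** The order of the estimates, the multiplier $-Qu_{zz}$, the anisotropic inequalities and the cancellation (10) come from the deterministic theory [4, 16] and are used in [11]. Product eigenfunctions are classical; see [20, §2.2] for a recent use in elliptic regularity. Truncation by retraction onto a ball is also standard [14]. Klioba [15, §3.1] projects onto balls of a stronger norm using a weaker metric, whereas we do the reverse. The exponential weight in §6 is the usual supermartingale device behind stochastic Gronwall inequalities; compare [9, 18, 19]. Lemma 3 is classical linear theory [8, 17], written in coordinates.

Everything we need from these sources is proved below. We take for granted only elementary Sobolev and Hilbert space theory, Banach's fixed point theorem, and basic stochastic calculus, including the scalar Itô formula and the Burkholder–Davis–Gundy (BDG) inequality.

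## 3. Four commuting energies

For $\phi\in H^1(\mathcal M)$, put $[\phi](x)=\int_{-h}^0\phi(x,z)^2dz$. Then
$$
\operatorname*{ess\,sup}_x\,[\phi]\le C|\phi|\,|\phi|_1,\qquad |P\phi_z|^2\le C|\phi|\,|\phi|_1. \tag{2}
$$
Both bounds follow from the one-dimensional inequality $\sup y^2\le C\int(y^2+|yy'|)$. For the first, apply it in $x$ and integrate in $z$. For the second, write $hP\phi_z=\phi(x,0)-\phi(x,-h)$, apply it in $z$ and integrate in $x$.

Define four operators from $D(A)$ to $H$:
$$
S_0U=U,\qquad S_1U=(-\nu Qu_{zz},0,0),\qquad S_2U=(-\nu Q\Delta u,0,0),\qquad S_3U=AU.
$$

**Lemma 1.** *There is an orthonormal basis $(\Phi_k)$ of $H$, contained in $D(A)\cap C^\infty(\overline{\mathcal M})^3$, such that*
$$
A\Phi_k=\lambda_k\Phi_k,\qquad S_i\Phi_k=s_{ik}\Phi_k,\qquad \inf_k\lambda_k>0,\qquad 0\le s_{ik}\le C\lambda_k .
$$
*On $D(A)$ the norm $|AU|$ is equivalent to $|U|_2$, and $(\Phi_k)$ is an orthogonal basis of both $V$ and $D(A)$. Write $\hat U_k=(U,\Phi_k)$ and define*
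$$
X_i(U)=\sum_ks_{ik}\hat U_k^2\quad(U\in V),\qquad D_i(U)=\sum_k\lambda_ks_{ik}\hat U_k^2\quad(U\in D(A)).
$$
*Then, for $U\in D(A)$, we have $X_0=|U|^2$, $D_0=X_3=\|U\|^2$, $D_3=|AU|^2$, and*
$$
|u_z|^2\le CX_1,\qquad |u_z|_1^2\le CD_1,\qquad |u|_1^2\le CX_2,\qquad |u|_2^2\le CD_2, \tag{3}
$$
$$
X_i\le C\|U\|^2,\qquad X_i+|S_iU|^2\le CD_i. \tag{4}
$$

*Proof.* Consider the form $\int_{-h}^0\psi'\chi'\,dz+\alpha\psi(0)\chi(0)$ on
$$\{\psi\in H^1(-h,0):\ \psi(-h)=0,\ P\psi=0\}.$$
This space is densely and compactly embedded in $QL^2(-h,0)$. By the spectral theorem [3, Chapter 6], $QL^2(-h,0)$ has an orthonormal basis of eigenfunctions of the form. Each solves $-\psi''=\kappa\psi+\text{const}$ with $\kappa>0$. It is therefore smooth, and it satisfies $-Q\psi''=\kappa\psi$ and the natural boundary condition $\psi'(0)+\alpha\psi(0)=0$.

For the first component, take the normalized products $(\sin(j\pi x/L)\psi(z),0,0)$, $j\ge1$. On such a vector, $S_1$ has eigenvalue $\nu\kappa$, while $S_2$ and $A$ have eigenvalue $\nu\kappa+\nu(j\pi/L)^2$.

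For the second component, do the same without the constraint $P\psi=0$. For the third, drop both constraints, replace $\alpha$ by $\alpha_T$, and use $\cos(j\pi x/L)$, $j\ge0$. These two families consist of eigenvectors of $A$ annihilated by $S_1$ and $S_2$.

Together the three families form $(\Phi_k)$. Since $\lambda_k=\|\Phi_k\|^2\ge c>0$, the eigenvalue bounds hold. Since $((U,\Phi_k))=\lambda_k\hat U_k$ for $U\in V$, the basis is orthogonal and complete in $V$. This gives (4) and the stated values of $X_0,D_0,X_3,D_3$ for finite linear combinations of the $\Phi_k$.

Let $U$ be such a combination, and let $\phi$ be a component of $U$, with Robin coefficient $\alpha_\phi$. The product $\phi_x\phi_{zz}$ vanishes on the sides, and $\phi_x\phi_{xz}$ vanishes on the bottom. Two integrations by parts give
$$
(\phi_{xx},\phi_{zz})=|\phi_{xz}|^2+\alpha_\phi\int_0^L\phi_x(x,0)^2dx\ \ge\ |\phi_{xz}|^2. \tag{5}
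$$
Using $Qu=u$, $Qu_{xx}=u_{xx}$ and (5), we find
$$
X_1=(S_1U,U)\ge\nu|u_z|^2,\qquad D_1=(AU,S_1U)\ge\nu^2\big(|u_{xz}|^2+|Qu_{zz}|^2\big).
$$
By (4), and (2) with $\phi=u_z$,
$$
|u_z|_1^2\le CD_1+|Pu_{zz}|^2\le CD_1+CD_1^{1/2}|u_z|_1 ,
$$
so $|u_z|_1^2\le CD_1$. The other two bounds in (3) follow from
$$
X_2=\|(u,0,0)\|^2,\qquad D_2=\nu^2|u_{xx}+Qu_{zz}|^2\ge\nu^2|u_{xx}|^2+D_1 .
$$
For $\phi=v$ and $\phi=T$, (5) bounds every second derivative by $|\Delta\phi|$. Hence $|U|_2\le C|AU|$.

Finally, for any $U\in D(A)$ we have $(AU,\Phi_k)=\lambda_k\hat U_k$. By the last bound, $\sum_k\hat U_k\Phi_k$ converges to $U$ in $H^2$. All the assertions therefore extend to $D(A)$. ∎

Since $D(A)$ is closed in $H^2(\mathcal M)^3$, it is a Hilbert space for the norm $|AU|$.

## 4. The nonlinear term

Let $U,U'\in D(A)$. Since $u=\int_{-h}^zu_z\,d\bar z$ and $w=\int_z^0u_x\,d\bar z$, we have $u^2\le h[u_z]$ and $w^2\le h[u_x]$. So each component $\phi$ of $U'$ satisfies
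$$
|u\phi_x+w\phi_z|^2\le2h\int_0^L\big([u_z][\phi_x]+[u_x][\phi_z]\big)\,dx .
$$
In each product we may bound either factor by (2). This gives
$$
|B(U,U')|^2\le C|u|_1|u|_2\|U'\|^2,\qquad |B(U,U')|^2\le C\|U\|^2\|U'\|\,|AU'|, \tag{6}
$$
and, for $b=uu_x+wu_z$,
$$
|b|^2\le C|u_x|^2\,|u_z|\,|u_z|_1. \tag{7}
$$

**Lemma 2.** *For $U,U'\in K_R$,*
$$
|N(U)-N(U')|^2\le C_R\|U-U'\|\,|A(U-U')|. \tag{8}
$$
*For $U\in D(A)$, we have $(B(U,U),S_0U)=0$ and*
$$
(B(U,U),S_iU)^2\le C\,D_{i-1}\,X_i\,D_i,\qquad i=1,2,3. \tag{9}
$$

*Proof.* With $Y=U-U'$, we have $N(U)-N(U')=B(Y,U)+B(U',Y)+\Lambda Y$. The two bounds in (6), together with $|\Lambda Y|^2\le C\|Y\|\,|AY|$, give (8).

For the remaining claims we may assume, by continuity, that $U$ is a finite combination of the $\Phi_k$. The field $(u,w)$ is divergence free. It is tangent to the boundary, because $Pu=0$ forces $w=0$ on the bottom. Thus $\int_{\mathcal M}(u\theta_x+w\theta_z)=0$ for every smooth $\theta$. Taking $\theta=u^2+v^2+T^2$ gives $(B(U,U),U)=0$.

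*Case $i=1$.* Since $w_z=-u_x$, we have $b_z=uu_{xz}+wu_{zz}$. Taking $\theta=u_z^2$ gives $(b_z,u_z)=0$. On the bottom $b=0$, and on the top $bu_z=-\alpha u^2u_x$. Since $u$ vanishes on the sides,
$$
(b,u_{zz})=-\frac\alpha3\int_0^L\partial_x(u^3)(x,0)\,dx=0. \tag{10}
$$
Therefore $(B(U,U),S_1U)=-\nu(b,Qu_{zz})=\nu(b,Pu_{zz})$. By (7), (2) and (3), its square is at most
$$
C|u_x|^2\,|u_z|^2\,|u_z|_1^2\le CD_0X_1D_1.
$$

*Case $i=2$.* By (7) and (3), $|b|^2\le CD_1X_2$. Now use Cauchy–Schwarz and $|S_2U|^2\le CD_2$.

*Case $i=3$.* By the first bound in (6) and by (3), $|B(U,U)|^2\le CD_2X_3$. Now use Cauchy–Schwarz and $|S_3U|^2=D_3$. ∎

## 5. The linear equation

For $g\in L_2(\mathfrak U,V)$, put $X_i(g)=\sum_jX_i(ge_j)$. Then $X_i(g)\le C\|g\|^2$.

**Lemma 3.** *Let $Y_0\in L^2(\Omega;V)$ be $\mathcal F_0$-measurable. Let $f,g$ be predictable, with values in $H$ and $L_2(\mathfrak U,V)$, and suppose $\mathbb E\int_0^n(|f|^2+\|g\|^2)\,dt<\infty$. Then*
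$$
dY+AY\,dt=f\,dt+g\,dW,\qquad Y(0)=Y_0, \tag{11}
$$
*has an adapted solution in $L^2\big(\Omega;C([0,n];V)\cap L^2(0,n;D(A))\big)$. Any solution up to a stopping time agrees with it up to that time. For $i=0,\dots,3$,*
$$
dX_i(Y)+2D_i(Y)\,dt=\big(2(f,S_iY)+X_i(g)\big)\,dt+dM_i, \tag{12}
$$
*where $M_i$ is a continuous martingale starting at $0$, with $\mathbb E\langle M_i\rangle_n^{1/2}<\infty$.*

*Proof.* The coordinates of a solution must solve the scalar linear equations
$$d\hat Y_k+\lambda_k\hat Y_k\,dt=\hat f_k\,dt+(g\,dW,\Phi_k).$$
This proves uniqueness. For existence, define $\hat Y_k$ by these equations.

Let a superscript $J$ denote restriction to a finite set $J$ of coordinates. Apply Itô's formula to $\hat Y_k^2$, multiply by $s_{ik}$ and sum over $k\in J$. This gives (12) for $(Y^J,f^J,g^J)$, with
$$
dM_i=2(g^J\,dW,S_iY^J),\qquad \langle M_i\rangle_n^{1/2}\le C\sup_{t\le n}\|Y^J\|\Big(\int_0^n\|g^J\|^2dt\Big)^{1/2}.
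$$
For $i=3$, the BDG and Young inequalities now yield
$$
\mathbb E\Big[\sup_{t\le n}\|Y^J\|^2+\int_0^n|AY^J|^2dt\Big]\le C\,\mathbb E\Big[\|Y_0^J\|^2+\int_0^n\big(|f^J|^2+\|g^J\|^2\big)dt\Big].
$$
The right side tends to zero as $\min J\to\infty$. So $\sum_k\hat Y_k\Phi_k$ converges in the stated space, and its sum solves (11).

Every term in (12) passes to the limit. Indeed, $X_i$ is continuous on $V$, and $S_i$ and $D_i$ are continuous on $D(A)$. The martingale term is bilinear in $(Y,g)$, and it converges by the displayed bound on its bracket and BDG. ∎

## 6. Proof of the theorem

### Step 1. A contraction

Fix an integer $n\ge1$. By (8), (H2) and Young's inequality, there is $\gamma=\gamma(n)>0$ such that, with
$$|Y|_*^2=|AY|^2+\gamma\|Y\|^2,$$
we have
$$
|N(U)-N(U')|^2+\|\sigma(U)-\sigma(U')\|^2\le\tfrac14|U-U'|_*^2\qquad(U,U'\in K_n). \tag{13}
$$

Suppose $Y$ solves (11) with $Y_0=0$. Take $i=3$ in (12), use $2(f,AY)\le|f|^2+|AY|^2$, and apply the product rule to $e^{-\gamma t}\|Y\|^2$. For every stopping time $\rho\le n$, this gives
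$$
\mathbb E\int_0^\rho e^{-\gamma t}|Y|_*^2\,dt\le\mathbb E\int_0^\rho e^{-\gamma t}\big(|f|^2+\|g\|^2\big)\,dt. \tag{14}
$$

The set $K_n$ is closed and convex in the Hilbert space $(D(A),|\cdot|_*)$. The nearest-point projection $\pi$ onto it is therefore $1$-Lipschitz [3, §5.1]. So $N\circ\pi$ and $\sigma\circ\pi$ satisfy (13) on all of $D(A)$.

Let $\mathcal E$ be the Hilbert space of predictable $D(A)$-valued processes $Z$ with finite squared norm $\mathbb E\int_0^ne^{-\gamma t}|Z|_*^2dt$. Send $Z\in\mathcal E$ to the solution of (11) with
$$
Y_0=U_0,\qquad f=F-N(\pi Z),\qquad g=\sigma(\pi Z).
$$
These data satisfy the hypotheses of Lemma 3, by (H1) and (13) with $U'=0$. By (13) and (14), the map is a contraction of $\mathcal E$ with constant $1/2$.

Let $U^n$ be its fixed point, in the $V$-continuous version given by Lemma 3. Put
$$
\rho_n=n\wedge\inf\{t\le n:\|U^n(t)\|\ge n\},\qquad \inf\emptyset=\infty .
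$$
For almost every $t<\rho_n$ we have $\pi U^n(t)=U^n(t)$. Hence $U^n$ is a solution of (1) on $[0,\rho_n]$.

### Step 2. Uniqueness and patching

Let $U,U'$ be solutions on $[0,\tau]$. Put $\Omega_0=\{U(0)=U'(0)\}\in\mathcal F_0$ and
$$
\rho=\tau\wedge n\wedge\inf\{t\le\tau:\max(\|U(t)\|,\|U'(t)\|)\ge n\}.
$$
On $[0,\rho]$, the process $Y=1_{\Omega_0}(U-U')$ solves (11) with $Y_0=0$ and
$$
f=1_{\Omega_0}1_{(0,\rho]}\big(N(U')-N(U)\big),\qquad g=1_{\Omega_0}1_{(0,\rho]}\big(\sigma(U)-\sigma(U')\big).
$$
The left side of (14) is finite. By (13) and (14), it is at most a quarter of itself. So $Y=0$ on $[0,\rho]$ almost surely. The paths are continuous, so letting $n\to\infty$ proves the uniqueness statement.

In particular, $U^n=U^{n+1}$ on $[0,\rho_n\wedge\rho_{n+1}]$. This forces $\rho_n\le\rho_{n+1}$, since otherwise the common norm at time $\rho_{n+1}$ would be both less than $n$ and at least $n+1$. The $U^n$ therefore define one process $U$ on $\bigcup_n[0,\rho_n]$.

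Let $\xi=\lim_n\rho_n$. If $n>\xi$, then $\rho_n<n$ and so $\|U(\rho_n)\|\ge n$. Hence
$$
\|U(\rho_n)\|\to\infty\qquad\text{on }\{\xi<\infty\}. \tag{15}
$$

### Step 3. No blow-up

On $[0,\rho_n]$, identity (12) holds for $U$ with $f=F-\Lambda U-B(U,U)$ and $g=\sigma(U)$. Write $X_i(t)=X_i(U(t))$, and likewise for $D_i$. The constants in this step do not depend on $n$.

For $i=0$ the term containing $B$ vanishes, and (H1) gives
$$
2(F-\Lambda U,U)+|\sigma(U)|^2\le D_0+|F|^2+C(1+X_0).
$$
For $i=1,2,3$, we use (4), (9), (H1) and Young's inequality:
$$
\begin{aligned}
2(F-\Lambda U,S_iU)+X_i(\sigma(U))&\le\tfrac12D_i+C(1+|F|^2+D_0),\\
2\,|(B(U,U),S_iU)|&\le\tfrac12D_i+CD_{i-1}X_i .
\end{aligned}
$$
In all four cases, therefore,
$$
dX_i+D_i\,dt\le G_i(1+X_i)\,dt+dM_i,\qquad G_i=C\Big(1+|F|^2+\sum_{j<i}D_j\Big). \tag{16}
$$

Put $\Gamma_i(t)=\exp(-\int_0^tG_i\,ds)$ for $t\le\xi$. This process is nonincreasing, takes values in $[0,1]$, and is positive on each $[0,\rho_n]$. By (16) and the product rule,
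$$
d\big(\Gamma_i(1+X_i)\big)+\Gamma_iD_i\,dt\le\Gamma_i\,dM_i .
$$
Integrate over $[0,\rho_n]$. The stochastic integral has mean zero, because $\Gamma_i\le1$ and $\mathbb E\langle M_i\rangle_{\rho_n}^{1/2}<\infty$. Since $\Gamma_i(t)\ge\Gamma_i(\xi)$, we obtain
$$
\mathbb E\Big[\Gamma_i(\xi)\Big(X_i(\rho_n)+\int_0^{\rho_n}D_i\,dt\Big)\Big]\le1+C\,\mathbb E\|U_0\|^2\qquad\text{for all }n .
$$
By Fatou's lemma, almost surely,
$$
\int_0^\xi G_i\,dt<\infty\quad\Longrightarrow\quad\liminf_{n\to\infty}X_i(\rho_n)+\int_0^\xi D_i\,dt<\infty. \tag{17}
$$

On $\{\xi<\infty\}$ we have $\int_0^\xi(1+|F|^2)\,dt<\infty$ almost surely. Moreover, $G_i$ involves only the $D_j$ with $j<i$. So (17) applies on this event for $i=0,1,2,3$ in turn. For $i=3$ it gives $\liminf_n\|U(\rho_n)\|<\infty$. Comparing with (15), we conclude that $\xi=\infty$ almost surely.

### Step 4. The localizing sequence

We now know that $U$ is adapted, has paths in $C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);D(A))$, and satisfies (1) for all times. The process
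$$
t+\sup_{s\le t}\|U(s)\|^2-\|U_0\|^2+\int_0^t|AU|^2ds
$$
is adapted and continuous, and it increases strictly from $0$ to $\infty$. Let $\tau_n$ be the time at which it equals $n$. Then $0<\tau_1<\tau_2<\cdots\to\infty$, and
$$
\sup_{s\le\tau_n}\|U(s)\|^2+\int_0^{\tau_n}|AU|^2ds\le n+\|U_0\|^2\in L^1(\Omega).
$$
So $U$ is a solution on each $[0,\tau_n]$, and hence a global solution. ∎

## References

1. A. Agresti, M. Hieber, A. Hussein, M. Saal, *The stochastic primitive equations with transport noise and turbulent pressure*, Stoch. Partial Differ. Equ. Anal. Comput. 12 (2024), 53–133.
2. A. Agresti, M. Veraar, *The critical variational setting for stochastic evolution equations*, Probab. Theory Related Fields 188 (2024); arXiv:2206.00230.
3. H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
4. D. Bresch, A. Kazhikhov, J. Lemoine, *On the two-dimensional hydrostatic Navier–Stokes equations*, SIAM J. Math. Anal. 36 (2004), 796–814.
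5. Z. Brzeźniak, J. Slavík, *Well-posedness of the 3D stochastic primitive equations with multiplicative and transport noise*, J. Differential Equations 296 (2021); arXiv:2008.00274.
6. A. Debussche, N. Glatt-Holtz, R. Temam, *Local martingale and pathwise solutions for an abstract fluids model*, Physica D 240 (2011), 1123–1144.
7. A. Debussche, N. Glatt-Holtz, R. Temam, M. Ziane, *Global existence and regularity for the 3D stochastic primitive equations of the ocean and atmosphere with multiplicative white noise*, Nonlinearity 25 (2012), 2093–2118.
8. G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge University Press, 1992.
9. S. Geiss, *Sharp convex generalizations of stochastic Gronwall inequalities*, J. Differential Equations 392 (2024).
10. N. Glatt-Holtz, R. Temam, *Cauchy convergence schemes for some nonlinear partial differential equations*, Appl. Anal. 90 (2011), 85–102.
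11. N. Glatt-Holtz, R. Temam, *Pathwise solutions of the 2-D stochastic primitive equations*, Appl. Math. Optim. 63 (2011), 401–433; arXiv:1007.2833.
12. N. Glatt-Holtz, M. Ziane, *The stochastic primitive equations in two space dimensions with multiplicative noise*, Discrete Contin. Dyn. Syst. Ser. B 10 (2008), 801–822.
13. N. Glatt-Holtz, M. Ziane, *Strong pathwise solutions of the stochastic Navier–Stokes system*, Adv. Differential Equations 14 (2009), 567–600.
14. L. Hornung, *Quasilinear parabolic stochastic evolution equations via maximal $L^p$-regularity*, arXiv:1611.09241.
15. K. Klioba, *Strong convergence rates of tamed exponential Euler schemes for superlinear hyperbolic SPDEs*, arXiv:2609.08872.
16. M. Petcu, R. Temam, M. Ziane, *Some mathematical problems in geophysical fluid dynamics*, in Handbook of Numerical Analysis XIV, Elsevier, 2009, 577–750.
17. C. Prévôt, M. Röckner, *A Concise Course on Stochastic Partial Differential Equations*, Lecture Notes in Math. 1905, Springer, 2007.
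18. H. Robbins, D. Siegmund, *A convergence theorem for non negative almost supermartingales and some applications*, in Optimizing Methods in Statistics, Academic Press, 1971, 233–257.
19. B. Schmalfuss, *Qualitative properties for the stochastic Navier–Stokes equation*, Nonlinear Anal. 28 (1997), 1545–1563.
20. Z. Shen, X. Li, C. Sun, *Well-posedness and large deviations for 3D primitive equations with jumps*, arXiv:2611.07274.
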